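\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,top=3.4cm,bottom=3.4cm,hmarginratio={1:1}]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\PL}{\mathcal{P}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\CH}{\mathcal{CH}^2}
\newcommand{\Lt}{\widetilde{L}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Stability Proof for Traveling Waves]{A Short Stability Proof for Traveling Waves\\ in Second Order Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
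Beyn, Otten and Rottmann-Matthes showed that a spectrally stable traveling wave of a system of damped wave equations on the line is stable with asymptotic phase, and that the freezing method converges to its profile and speed. We give a short, self-contained proof of both results. A rank one perturbation removes the zero eigenvalue, and one compactness argument bounds the resolvent on a half plane, with high frequencies handled by the Riemann--Lebesgue lemma. The Gearhart--Pr\"uss theorem and Gronwall's lemma then give nonlinear stability, and freezing reduces to a scalar equation. The assumptions and decay rates are those of the original theorems, while their loss of one derivative disappears.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}\label{sec:1}
%=====================================================================

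In this paper we give a direct proof that spectral stability implies nonlinear stability for traveling waves of the system
\begin{equation}\label{equ:wave}
  Mu_{tt}=Au_{xx}+f(u,u_x,u_t),\quad x\in\R,\ t\ge 0,\ u(x,t)\in\R^m,
\end{equation}
with $A,M\in\R^{m,m}$ and $f:\R^{3m}\to\R^m$. A traveling wave is a solution $v_\star(x-\mu_\star t)$ whose profile $v_\star$ has limits $v_\pm$ at $\pm\infty$. With $\xi=x-\mu_\star t$ and a prime for $\partial_\xi$, profile and speed satisfy
\begin{equation}\label{equ:profile}
  0=(A-\mu_\star^2M)v_\star''+f(y_\star),\qquad y_\star:=(v_\star,v_\star',-\mu_\star v_\star').
\end{equation}
Linearization in the co-moving frame leads to the operator polynomial
\begin{equation}\label{equ:pencil}
  \PL(\lambda)=M(\lambda-\mu_\star\partial_\xi)^2-A\partial_\xi^2-D_1f(y_\star)-D_2f(y_\star)\partial_\xi-D_3f(y_\star)(\lambda-\mu_\star\partial_\xi),
\end{equation}
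acting from $H^2(\R,\C^m)$ to $L^2(\R,\C^m)$. Its dispersion set $\sigma_{\mathrm{disp}}(\PL)$ consists of all $\lambda\in\C$ such that
\begin{equation}\label{equ:disp}
  \det\bigl(\tilde\lambda^2M+\omega^2A-D_1f(y_\pm)-i\omega D_2f(y_\pm)-\tilde\lambda D_3f(y_\pm)\bigr)=0,
  \qquad \tilde\lambda=\lambda-i\omega\mu_\star,
\end{equation}
for some $\omega\in\R$ and one of the states $y_\pm=(v_\pm,0,0)$.

Suppose that the dispersion set and all eigenvalues of $\PL$, except for a simple eigenvalue $0$, lie uniformly to the left of the imaginary axis, and that $A-\mu_\star^2M$ is invertible. Beyn, Otten and Rottmann-Matthes proved that the wave is then exponentially stable with asymptotic phase \cite[Thm.~4.8]{BOR}. They also proved that $(v_\star,\mu_\star)$ is an exponentially stable equilibrium of the partial differential algebraic equation (PDAE) of the freezing method \cite[Thm.~4.10]{BOR}. Their proof, the only one we know in this generality, passes to a first order system of size $3m$. It compares the two spectra by a factorization and Fredholm theory, applies two stability theorems from \cite{RM12}, and finally recovers the regularity of the second order solution. The analytic core lies in \cite{RM12} and in the underlying linear theory \cite{RM11}, where a PDAE is treated by Laplace transform and resolvent estimates.

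Our aim is to prove both theorems, including this core, from textbook semigroup theory. Passing from resolvent bounds to stability of waves by the Gearhart--Pr\"uss theorem is a well-known strategy, see \cite{GLS} for partly parabolic systems and \cite{LMPS} for the Allen--Cahn equation with relaxation. For a general system \eqref{equ:wave} the difficulty is the bound at high frequencies: there is no pointwise damping along the profile, and characteristic speeds may be multiple. The usual tool in hyperbolic problems is an approximate diagonalization beyond leading order, followed by bounds for Green's functions or by weighted energy estimates, see \cite{MZ,FR} and the recent simplification in \cite{Ba}.

We replace this step by a compactness argument. A sequence that violates the resolvent bound is split into characteristic components, and the oscillation of each component is factored out. The couplings between different speeds then vanish in the limit by the Riemann--Lebesgue lemma. What remains is a linear ODE without nontrivial $L^2$-solutions. Moreover, we move the zero eigenvalue to the left by a rank one perturbation, which also supplies the equation for the phase. As a result the proof needs no Fredholm theory, exponential dichotomies or Riesz projections, and no estimates for a PDAE.

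The individual devices are classical. Proving resolvent bounds by contradiction is common for dissipative systems \cite{LZ}, and factoring out oscillations is the averaging or filtering method, cf.~\cite{Sch}. The rank one perturbation is Wielandt's deflation \cite{Wi}, and the resolvent bound from the Schur form goes back to Henrici \cite{Hen}. Splitting a solution into a shifted wave and a remainder is standard \cite[Ch.~5]{Henry}, and a relaxation equation for the shift appears in \cite{St}. The correspondence between a Cauchy problem and its frozen version is taken from \cite{BT,RM12,BOR}. Our contribution is the short proof obtained by combining them.

Section~\ref{sec:2} contains the assumptions and one lemma for each of the two spectral conditions. The stability theorems are stated in Section~\ref{sec:3} and proved in Appendix~\ref{sec:A}.

%=====================================================================
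\section{Spectra of the linearized wave equation}\label{sec:2}
%=====================================================================

Assumptions~\ref{ass:1}--\ref{ass:3} below are those of \cite[Thm.~4.8]{BOR}. They are in force throughout the paper.

\subsection{Assumptions and formulation in the energy space}\label{subsec:2.1}

\begin{assumption}\label{ass:1}
  We have $f\in C^3(\R^{3m},\R^m)$ and $\det M\ne0$, and $M^{-1}A$ is diagonalizable over $\R$ with positive eigenvalues.
\end{assumption}

\begin{assumption}\label{ass:2}
  The function $v_\star\in C^2_b(\R,\R^m)$ is non-constant, solves \eqref{equ:profile}, and has $v_\star'\in H^3(\R,\R^m)$. Moreover, $y_\star(\xi)\to y_\pm$ as $\xi\to\pm\infty$, $f(y_\pm)=0$, and $\det(A-\mu_\star^2M)\neq0$.
\end{assumption}

Differentiating \eqref{equ:profile} gives $\PL(0)v_\star'=0$. The eigenvalue $0$ is called simple if $v_\star'$ spans the kernel of $\PL(0)$ and $P_1v_\star'$ is not in the range $\range(\PL(0))$, where $P_1=-2\mu_\star M\partial_\xi-D_3f(y_\star)$ is the coefficient of $\lambda$ in \eqref{equ:pencil}.

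\begin{assumption}\label{ass:3}
  For some $\delta>0$ the following holds.
  \begin{itemize}
  \item[(i)] Every $\lambda\in\sigma_{\mathrm{disp}}(\PL)$ satisfies $\Re\lambda<-\delta$.
  \item[(ii)] The eigenvalue $0$ is simple, and $\PL(\lambda)$ is injective for all $\lambda\ne0$ with $\Re\lambda>-\delta$.
  \end{itemize}
\end{assumption}

Choose a real eigenbasis of $M^{-1}A$ and give $\C^m$ the inner product in which this basis is orthonormal. Then $M^{-1}A=N^2$ for a real, self-adjoint, positive definite $N$. For pairs $U=(v,w)$ of $\C^m$-valued functions we use the spaces
\begin{align*}
  X_0&=H^1\times L^2, & \|U\|_0^2&=\|v\|_{L^2}^2+\|Nv'\|_{L^2}^2+\|w\|_{L^2}^2,\\
  X_1&=H^2\times H^1, & \|U\|_1&=\|v\|_{H^2}+\|w\|_{H^1}.
\end{align*}
The inner product $\langle\cdot,\cdot\rangle_0$ of $X_0$ is linear in its first argument. Writing \eqref{equ:wave} as a system for $(u,u_t)$ and linearizing in the co-moving frame, we obtain $L:X_1\to X_0$,
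\begin{equation}\label{equ:L}
  L(v,w)=\bigl(\mu_\star v'+w,\ N^2v''+\mu_\star w'+B_1v+B_2v'+B_3w\bigr),\qquad B_j=M^{-1}D_jf(y_\star).
\end{equation}
The $B_j$ are continuous and have limits $B_j^\pm$ at $\pm\infty$. Let $L_\pm$ be the operator \eqref{equ:L} with the coefficients $B_j^\pm$, and let $L_0$ be the one with coefficients $(-I,0,0)$ in place of $(B_1,B_2,B_3)$.

If $LU=(g,h)$, then $Y=(Nv',w)$ satisfies
\begin{equation}\label{equ:Y}
  EY'+BY=(Ng',\,h-B_1v),\qquad
  E=\begin{pmatrix}\mu_\star I&N\\N&\mu_\star I\end{pmatrix},\quad
  B=\begin{pmatrix}0&0\\B_2N^{-1}&B_3\end{pmatrix}.
\end{equation}
The matrix $E$ is self-adjoint with eigenvalues $\mu_\star\pm\nu$, $\nu\in\sigma(N)$. None of them is zero, because $A-\mu_\star^2M=M(N^2-\mu_\star^2I)$ is invertible. We denote the distinct eigenvalues of $E$ by $d_1,\dots,d_p$ and the orthogonal eigenprojections by $\Pi_1,\dots,\Pi_p$. Solving \eqref{equ:Y} for $Y'$ shows that $U\in X_0$ and $LU\in X_0$ (in the sense of distributions) imply $U\in X_1$ and
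\begin{equation}\label{equ:elliptic}
  \|U\|_1\le C\bigl(\|LU\|_0+\|U\|_0\bigr).
\end{equation}
The same is true for $L_0$.

Let $\mathcal F$ be the unitary Fourier transform and $\Omega=(I+\omega^2N^2)^{1/2}$. The map $(v,w)\mapsto(i\Omega\mathcal Fv,\mathcal Fw)$ is unitary from $X_0$ onto $L^2(\R,\C^{2m})$, and it turns $L_\pm$ into multiplication by
\begin{equation}\label{equ:symbol}
  G_\pm(\omega)=i\begin{pmatrix}\omega\mu_\star I&\Omega\\ \Omega&\omega\mu_\star I\end{pmatrix}
  +\begin{pmatrix}0&0\\ (\omega B_2^\pm-iB_1^\pm-iI)\Omega^{-1}&B_3^\pm\end{pmatrix}.
\end{equation}
The second summand is bounded uniformly in $\omega$. The first is skew-adjoint and represents $L_0$. Since $X_1$ is its maximal domain, $L_0$ is skew-adjoint in $X_0$. Note also that $L-L_0$ is bounded on $X_0$.

\subsection{Point spectrum and deflation of the zero eigenvalue}\label{subsec:2.2}

The wave corresponds to $U_\star=(v_\star,-\mu_\star v_\star')$. Its derivative $\Phi=U_\star'\in H^3\times H^2$ is nonzero and satisfies $L\Phi=0$. We define the deflated operator $\Lt:X_1\to X_0$ by
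\begin{equation}\label{equ:deflate}
  \Lt U=LU-\ell(U)\Phi,\qquad \ell(U)=\delta\,\frac{\langle U,\Phi\rangle_0}{\|\Phi\|_0^2}.
\end{equation}

\begin{lemma}[Point spectrum]\label{lem:point}
  The operator $\Lt$ has no eigenvalue with $\Re\lambda>-\delta$.
\end{lemma}

\begin{proof}
  Let $\Lt U=\lambda U$ with $U=(v,w)\in X_1$ and $\Re\lambda>-\delta$. Then $(\lambda-L)U=\alpha\Phi$ for some $\alpha\in\C$. Inserting the first component into the second gives
  \[
    w=\lambda v-\mu_\star v'-\alpha v_\star',\qquad \PL(\lambda)v=\alpha(\lambda M+P_1)v_\star'.
  \]
  If $\lambda\ne0$, the last term equals $\alpha\lambda^{-1}\PL(\lambda)v_\star'$, and injectivity yields $v=\alpha\lambda^{-1}v_\star'$. If $\lambda=0$, simplicity yields $\alpha=0$ and $v\in\C v_\star'$. In both cases $w=-\mu_\star v'$, hence $U\in\C\Phi$. Since $\Lt\Phi=-\delta\Phi$, we conclude $U=0$.
\end{proof}

\subsection{Dispersion relation and far field estimates}\label{subsec:2.3}

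Let $B^\pm$ be the limits of $B$ at $\pm\infty$. Part (b) of the next lemma is a known fact from matrix perturbation theory, cf.~\cite[Lemma~2.1]{FR} and \cite[Lemma~1]{Ba}.

\begin{lemma}[Far field]\label{lem:far}
  Let $0<\beta<\delta$.
  \begin{itemize}
  \item[(a)] There is $C$ such that $\|U\|_0\le C\|(\lambda-L_\pm)U\|_0$ for all $U\in X_1$ and $\Re\lambda\ge-\beta$.
  \item[(b)] For each $j$, the eigenvalues of $\Pi_jB^\pm$ on $\range(\Pi_j)$ have real part at most $-\delta$.
  \end{itemize}
\end{lemma}

\begin{proof}
  An eigenvector of $G_\pm(\omega)$ with eigenvalue $\lambda$ has the form $(i\Omega a,\tilde\lambda a)$, where $a\neq0$ is annihilated by the matrix in \eqref{equ:disp}. Thus all eigenvalues of $G_\pm(\omega)$ have real part less than $-\delta$.

  (a) By Schur's theorem, $G_\pm(\omega)$ is unitarily similar to $\Lambda+T$ with $\Lambda$ diagonal and $T$ strictly upper triangular. The matrix $T$ is the strictly upper triangular part of $(\Lambda+T)+(\Lambda+T)^*$. This sum is unitarily similar to $G_\pm(\omega)+G_\pm(\omega)^*$, so $T$ is bounded uniformly in $\omega$ by \eqref{equ:symbol}. For $\Re\lambda\ge-\beta$ we have $|(\lambda-\Lambda)^{-1}|\le(\delta-\beta)^{-1}$. Therefore
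  \[
    (\lambda-\Lambda-T)^{-1}=\sum_{k=0}^{2m-1}\bigl((\lambda-\Lambda)^{-1}T\bigr)^k(\lambda-\Lambda)^{-1}
  \]
  is bounded uniformly in $\lambda$ and $\omega$, and Plancherel's theorem gives (a).

  (b) As $\omega\to+\infty$ we have $\Omega=\omega N+O(\omega^{-1})$, hence $G_\pm(\omega)=i\omega E+B^\pm+O(\omega^{-1})$. Write the matrix $z+i\omega d_j-G_\pm(\omega)$ in an eigenbasis of $E$, and divide each row that belongs to some $d_k\ne d_j$ by $i\omega(d_j-d_k)$. These rows converge to the corresponding rows of the identity, and the other rows converge to those of $z-B^\pm$. So the determinants converge, locally uniformly in $z$, to the characteristic polynomial of $\Pi_jB^\pm$ on $\range(\Pi_j)$. They have no zeros in $\Re z>-\delta$, and by Hurwitz's theorem neither has the limit.
\end{proof}

%=====================================================================
\section{Nonlinear stability of traveling waves}\label{sec:3}
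%=====================================================================

\subsection{The Cauchy problem and stability with asymptotic phase}\label{subsec:3.1}

We consider \eqref{equ:wave} with the initial conditions
\begin{equation}\label{equ:init}
  u(\cdot,0)=u_0\in v_\star+H^2(\R,\R^m),\qquad u_t(\cdot,0)=v_0\in H^1(\R,\R^m),
\end{equation}
and measure the initial perturbation by
\begin{equation}\label{equ:eps}
  \varepsilon=\|u_0-v_\star\|_{H^2}+\|v_0+\mu_\star v_\star'\|_{H^1}.
\end{equation}
Solutions are sought in $v_\star+\CH$, where $\CH=\bigcap_{j=0}^2C^{2-j}\bigl([0,\infty),H^j(\R,\R^m)\bigr)$.

\begin{theorem}[Stability with asymptotic phase]\label{thm:1}
  Under Assumptions~\ref{ass:1}--\ref{ass:3}, every $\eta\in(0,\delta)$ admits constants $\rho,C>0$ with the following property. If $\varepsilon\le\rho$, then \eqref{equ:wave}, \eqref{equ:init} has exactly one solution $u\in v_\star+\CH$, and there is $\varphi_\infty\in\R$ such that $|\varphi_\infty|\le C\varepsilon$ and, for all $t\ge0$,
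  \begin{equation}\label{equ:decay1}
    \|u(\cdot,t)-v_\star(\cdot-\mu_\star t-\varphi_\infty)\|_{H^2}
    +\|u_t(\cdot,t)+\mu_\star v_\star'(\cdot-\mu_\star t-\varphi_\infty)\|_{H^1}\le C\varepsilon e^{-\eta t}.
  \end{equation}
\end{theorem}

\subsection{Stability of the frozen system}\label{subsec:3.2}

The freezing method inserts $u(x,t)=v(x-\gamma(t),t)$ into \eqref{equ:wave} and fixes the unknown position $\gamma$ by a phase condition. Given a template $\hat v$, put $\psi(y)=\int_\R y^{\top}\hat v'\,d\xi$. The PDAE derived in \cite{BOR} is
\begin{subequations}\label{equ:frozen}
\begin{align}
  &Mv_{tt}=(A-\mu_1^2M)v_{\xi\xi}+2\mu_1Mv_{\xi t}+\mu_2Mv_\xi+f(v,v_\xi,v_t-\mu_1v_\xi),\\
  &\mu_{1,t}=\mu_2,\qquad \gamma_t=\mu_1,\qquad \psi(v-\hat v)=0,\\
  &v(\cdot,0)=u_0,\qquad v_t(\cdot,0)=v_0+\mu_1^0u_0',\qquad \mu_1(0)=\mu_1^0,\qquad\gamma(0)=0.
\end{align}
\end{subequations}
We call the data consistent if
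\begin{equation}\label{equ:consistent}
  \psi(u_0-\hat v)=0,\qquad \psi(v_0+\mu_1^0u_0')=0.
\end{equation}

\begin{assumption}\label{ass:4}
  We have $\hat v\in v_\star+H^1(\R,\R^m)$, $\psi(v_\star-\hat v)=0$ and $\psi(v_\star')\ne0$.
\end{assumption}

\begin{theorem}[Stability of the freezing method]\label{thm:2}
  Under Assumptions~\ref{ass:1}--\ref{ass:3} and~\ref{ass:4}, every $\eta\in(0,\delta)$ admits constants $\rho,C>0$ with the following property. If $\varepsilon\le\rho$ and $(u_0,v_0,\mu_1^0)$ satisfies \eqref{equ:consistent}, then \eqref{equ:frozen} has exactly one solution
  \[
    (v,\mu_1,\mu_2,\gamma)\in(v_\star+\CH)\times C^1([0,\infty))\times C([0,\infty))\times C^2([0,\infty)),
  \]
  and, for all $t\ge0$,
  \begin{equation}\label{equ:decay2}
    \|v(\cdot,t)-v_\star\|_{H^2}+\|v_t(\cdot,t)\|_{H^1}+|\mu_1(t)-\mu_\star|\le C\varepsilon e^{-\eta t}.
  \end{equation}
\end{theorem}

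\begin{remark}
  Theorems~4.8 and~4.10 of \cite{BOR} have the same conclusions, but use $H^3$ and $H^2$ in place of $H^2$ and $H^1$ in \eqref{equ:init}, \eqref{equ:eps}. They are therefore contained in the theorems above. A third consistency condition in \cite{BOR} only determines $\mu_2(0)$, which is not among the data of \eqref{equ:frozen}, and we do not need it.
\end{remark}

%=====================================================================
\appendix
\section{Proofs of the stability theorems}\label{sec:A}
%=====================================================================

\subsection{Results from semigroup theory}\label{subsec:A1}

We use three standard facts about an operator $\mathcal A$ in a Hilbert space $X$, whose domain $\mathcal D$ carries the graph norm.
\begin{itemize}
\item[(S1)] If $\mathcal A$ is the sum of a skew-adjoint and a bounded operator, then it generates a $C_0$-semigroup \cite[Thms.~II.3.24, III.1.3]{EN}.
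\item[(S2)] (Gearhart--Pr\"uss) If $\mathcal A$ generates a $C_0$-semigroup and $(\lambda-\mathcal A)^{-1}$ exists and is uniformly bounded for $\Re\lambda>0$, then $\|e^{t\mathcal A}\|$ decays exponentially \cite[Thm.~V.1.11]{EN}.
\item[(S3)] Let $\mathcal A$ generate a $C_0$-semigroup and let $F:\mathcal D\to\mathcal D$ be Lipschitz on bounded sets. Then $y_t=\mathcal Ay+F(y)$, $y(0)=y_0\in\mathcal D$, has a unique maximal solution in $C([0,t_+),\mathcal D)\cap C^1([0,t_+),X)$. It satisfies Duhamel's formula, and it is unbounded in $\mathcal D$ if $t_+<\infty$ \cite[Sect.~6.1]{Pa}.
\end{itemize}
By (S1), both $L$ and $\Lt$ generate semigroups on $X_0$. By \eqref{equ:elliptic}, their graph norms are equivalent to $\|\cdot\|_1$.

\subsection{Exponential decay for the deflated operator}\label{subsec:A2}

\begin{proposition}\label{prop:linear}
  For every $\beta\in(0,\delta)$ there is $K\ge1$ such that $\|e^{t\Lt}U\|_1\le Ke^{-\beta t}\|U\|_1$ for all $U\in X_1$ and $t\ge0$.
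\end{proposition}

\begin{proof}
  It suffices to find $C$ such that
  \begin{equation}\label{equ:apriori}
    \|U\|_0\le C\|(\lambda-\Lt)U\|_0\qquad\text{for all } U\in X_1,\ \Re\lambda\ge-\beta.
  \end{equation}
  Indeed, the resolvent set contains all large real $\lambda$. If it contains a point of the half plane $\Re\lambda\ge-\beta$, then by \eqref{equ:apriori} and a Neumann series it contains the open disc of radius $1/C$ around that point. So it contains the whole half plane, and (S2) applied to $\Lt+\beta$ gives the assertion in $X_0$. It carries over to $X_1$ because $\Lt:X_1\to X_0$ is an isomorphism that commutes with $e^{t\Lt}$.

  Suppose that \eqref{equ:apriori} fails. Then there are $\lambda_n=\sigma_n+i\tau_n$ with $\sigma_n\ge-\beta$ and $U_n=(v_n,w_n)\in X_1$ such that
  \[
    \|U_n\|_0=1,\qquad \|(\lambda_n-\Lt)U_n\|_0\to0.
  \]
  Since $L_0$ is skew-adjoint, $\sigma_n=\Re\langle(\Lt-L_0)U_n,U_n\rangle_0+o(1)$ is bounded. After passing to a subsequence, $\sigma_n\to\sigma\ge-\beta$, $U_n\rightharpoonup U$ in $X_0$, and either $\tau_n$ converges or $|\tau_n|\to\infty$. In Steps 1 and 2 we show that in both cases
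  \begin{equation}\label{equ:local}
    \|(\lambda_n-L)U_n\|_0\to0\qquad\text{and}\qquad (v_n,v_n',w_n)\to0\ \text{ in }L^2_{\mathrm{loc}}.
  \end{equation}
  In Step 3 we derive a contradiction.

  \smallskip
  \textbf{Step 1: Bounded frequencies.} Let $\lambda_n\to\lambda$. By \eqref{equ:elliptic} the $U_n$ are bounded in $X_1$. Hence $U_n\rightharpoonup U$ in $X_1$ and $\Lt U=\lambda U$, so $U=0$ by Lemma~\ref{lem:point}. Now $\ell(U_n)\to0$ gives the first part of \eqref{equ:local}, and Rellich's theorem gives the second.

  \smallskip
  \textbf{Step 2: High frequencies.} Let $|\tau_n|\to\infty$. For every $V\in X_1$ the sequence $\lambda_n\langle U_n,V\rangle_0=-\langle U_n,L_0V\rangle_0+O(1)$ is bounded. Thus $U=0$, so $\ell(U_n)\to0$ and the first part of \eqref{equ:local} holds. Its first component shows that $\lambda_nv_n$ is bounded in $L^2$, hence $v_n\to0$ in $L^2$. By \eqref{equ:Y}, the functions $Y_n=(Nv_n',w_n)$ then satisfy
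  \[
    EY_n'+BY_n-\lambda_nY_n\to0\quad\text{in }L^2.
  \]
  We factor out the oscillations by setting $Z_{n,j}(\xi)=e^{-i\tau_n\xi/d_j}\Pi_jY_n(\xi)$. This gives
  \begin{equation}\label{equ:filtered}
    d_jZ_{n,j}'=\sigma_nZ_{n,j}-\sum_{k=1}^p e^{i\tau_n(1/d_k-1/d_j)\xi}\,\Pi_jBZ_{n,k}+o(1)\quad\text{in }L^2.
  \end{equation}
  So the $Z_{n,j}$ are bounded in $H^1$. Along a further subsequence they converge in $L^2_{\mathrm{loc}}$ to functions $Z_j\in H^1$ with values in $\range(\Pi_j)$.

  Test \eqref{equ:filtered} with $\zeta\in C_c^\infty(\R)$. The products $\zeta\,\Pi_jBZ_{n,k}$ converge in $L^1$, so the terms with $k\ne j$ tend to zero by the Riemann--Lebesgue lemma. We are left with the decoupled equations
  \begin{equation}\label{equ:averaged}
    Z_j'=d_j^{-1}\bigl(\sigma-\Pi_jB(\xi)\bigr)Z_j,\qquad j=1,\dots,p.
  \end{equation}
  Let $d_j>0$. As $\xi\to+\infty$, the coefficient in \eqref{equ:averaged} tends to a linear map $S$ on $\range(\Pi_j)$ whose eigenvalues have real part at least $(\delta-\beta)/d_j>0$, by Lemma~\ref{lem:far}(b). By Lyapunov's theorem there is an inner product on $\range(\Pi_j)$ with $\Re\langle Sz,z\rangle>0$ for $z\neq0$. In the corresponding norm, $|Z_j(\xi)|$ is nondecreasing for large $\xi$. Since $Z_j\in L^2$, it vanishes for large $\xi$, and then everywhere by uniqueness for \eqref{equ:averaged}. If $d_j<0$, the same argument applies to $Z_j(-\xi)$ with $B^-$ in place of $B^+$. Hence $|Y_n|^2=\sum_j|Z_{n,j}|^2\to0$ in $L^1_{\mathrm{loc}}$, which completes the proof of \eqref{equ:local}.

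  \smallskip
  \textbf{Step 3: Far field.} Choose smooth functions $\chi_\pm$ with $\chi_++\chi_-=1$ and $\chi_\pm(\xi)=0$ for $\pm\xi\le-1$. Then
  \[
    (\lambda_n-L_\pm)(\chi_\pm U_n)=\chi_\pm(\lambda_n-L)U_n+\chi_\pm(L-L_\pm)U_n-[L_\pm,\chi_\pm]U_n,
  \]
  where
  \[
    [L_\pm,\chi](v,w)=\bigl(\mu_\star\chi'v,\ N^2(2\chi'v'+\chi''v)+\chi'(\mu_\star w+B_2^\pm v)\bigr).
  \]
  The functions $\chi_\pm'$, $\chi_\pm''$ and $\chi_\pm(B_j-B_j^\pm)$ are bounded and tend to zero as $|\xi|\to\infty$. So the last two terms have $X_0$-norm at most $\|\kappa\,(v_n,v_n',w_n)\|_{L^2}$ for a fixed bounded function $\kappa$ that vanishes at infinity. By \eqref{equ:local} and $\|U_n\|_0=1$, all three terms tend to zero in $X_0$. Lemma~\ref{lem:far}(a) now gives $\|\chi_\pm U_n\|_0\to0$, which contradicts $\|U_n\|_0=1$.
\end{proof}

\subsection{Stability for the nonlinear wave equation}\label{subsec:A3}

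From now on all functions are real-valued. This is possible because $L$ and $\Lt$ commute with complex conjugation.

We first note that a change of frame preserves the solution class. The shifts form a $C_0$-group on $H^j$ with generator $\partial_\xi$. Thus, if $y\in C([0,\infty),H^{j+1})\cap C^1([0,\infty),H^j)$ and $\gamma\in C^1$, then $y(\cdot+\gamma(t),t)$ lies in the same class and has the time derivative $(y_t+\gamma_ty')(\cdot+\gamma(t),t)$. Further, $s\mapsto v_\star(\cdot+s)-v_\star=\int_0^sv_\star'(\cdot+r)\,dr$ belongs to $C^2(\R,H^2)$. Consequently, for each $\gamma\in C^2([0,\infty))$, the substitution
\begin{equation}\label{equ:frame}
  v(\cdot,t)=u(\cdot+\gamma(t),t)
\end{equation}
is a bijection of $v_\star+\CH$, and the chain rule applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  Take $\gamma(t)=\mu_\star t$ and put $V(t)=(u,u_t)(\cdot+\mu_\star t,t)-U_\star$. The solutions $u\in v_\star+\CH$ of \eqref{equ:wave}, \eqref{equ:init} then correspond exactly to the solutions $V\in C([0,\infty),X_1)\cap C^1([0,\infty),X_0)$ of
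  \begin{equation}\label{equ:V}
    V_t=LV+Q(V),\qquad V(0)=V_0:=(u_0-v_\star,\,v_0+\mu_\star v_\star').
  \end{equation}
  Here $\|V_0\|_1=\varepsilon$ and
  \[
    Q(v,w)=\bigl(0,\ M^{-1}[f(y_\star+y)-f(y_\star)-Df(y_\star)y]\bigr),\qquad y=(v,v',w).
  \]
  The function $Df(y_\star+y)-Df(y_\star)$ has the derivative $D^2f(y_\star+y)y'+(D^2f(y_\star+y)-D^2f(y_\star))y_\star'$. Since $f\in C^3$ and $H^1\subset L^\infty$, its $H^1$-norm is at most $C\|y\|_{H^1}$ for $y$ in a bounded subset of $H^1$. The mean value formula and the algebra property of $H^1$ give
  \begin{equation}\label{equ:Q}
    \|Q(V)-Q(\tilde V)\|_1\le C\bigl(\|V\|_1+\|\tilde V\|_1\bigr)\|V-\tilde V\|_1
  \end{equation}
  on bounded subsets of $X_1$. In particular, uniqueness follows from (S3).

  The shifted waves $\Gamma(\varphi)=U_\star(\cdot-\varphi)-U_\star$ satisfy $L\Gamma(\varphi)+Q(\Gamma(\varphi))=0$. As $\Phi\in H^3\times H^2$, both $\Gamma$ and its derivative $-\Phi(\cdot-\varphi)$ are Lipschitz maps from $\R$ to $X_1$. Substitution shows that $V=\Gamma(\varphi)+W$ solves \eqref{equ:V} whenever
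  \begin{equation}\label{equ:modulated}
    \varphi_t=-\ell(W),\qquad W_t=\Lt W+R(\varphi,W),\qquad \varphi(0)=0,\quad W(0)=V_0,
  \end{equation}
  where
  \[
    R(\varphi,W)=Q(\Gamma(\varphi)+W)-Q(\Gamma(\varphi))-\ell(W)\bigl(\Phi(\cdot-\varphi)-\Phi\bigr).
  \]
  By \eqref{equ:Q}, the map $R:\R\times X_1\to X_1$ is Lipschitz on bounded sets, and
  \[
    \|R(\varphi,W)\|_1\le C_0\bigl(|\varphi|+\|W\|_1\bigr)\|W\|_1\qquad\text{if }|\varphi|+\|W\|_1\le1.
  \]
  So (S3), applied in $\R\times X_0$, provides a maximal solution of \eqref{equ:modulated}.

  Fix $\beta\in(\eta,\delta)$, take $K$ from Proposition~\ref{prop:linear}, and choose $r\in(0,1]$ with $KC_0r\le\beta-\eta$. As long as $|\varphi|+\|W\|_1\le r$, Duhamel's formula gives
  \[
    e^{\beta t}\|W(t)\|_1\le K\varepsilon+(\beta-\eta)\int_0^te^{\beta s}\|W(s)\|_1\,ds.
  \]
  With $\|\ell\|$ the norm of $\ell$ on $X_1$, Gronwall's lemma yields
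  \begin{equation}\label{equ:gronwall}
    \|W(t)\|_1\le K\varepsilon e^{-\eta t},\qquad|\varphi_t(t)|\le\|\ell\|K\varepsilon e^{-\eta t}.
  \end{equation}
  Choose $\rho$ with $K\rho\,(1+\|\ell\|/\eta)\le r/2$. Then \eqref{equ:gronwall} implies $|\varphi|+\|W\|_1\le r/2$, so the value $r$ is never reached. Hence the solution is global and \eqref{equ:gronwall} holds for all $t\ge0$. It follows that $\varphi(t)$ has a limit $\varphi_\infty$ with $|\varphi(t)-\varphi_\infty|\le C\varepsilon e^{-\eta t}$. At $t=0$ this is the bound for $\varphi_\infty$. Finally,
  \[
    \|V(t)-\Gamma(\varphi_\infty)\|_1\le\|W(t)\|_1+\|\Phi\|_1\,|\varphi(t)-\varphi_\infty|\le C\varepsilon e^{-\eta t},
  \]
  which is \eqref{equ:decay1}.
\end{proof}

\subsection{Lyapunov stability of the frozen system}\label{subsec:A4}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  Let $u$ and $\varphi_\infty$ be given by Theorem~\ref{thm:1}. By the chain rule and the uniqueness of $u$, the solutions of \eqref{equ:frozen} are exactly the tuples $(v,\gamma_t,\gamma_{tt},\gamma)$ in which $v$ is given by \eqref{equ:frame} and $\gamma\in C^2([0,\infty))$ satisfies
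  \begin{equation}\label{equ:scalar}
    \psi\bigl(u(\cdot+\gamma(t),t)-\hat v\bigr)=0,\qquad\gamma(0)=0,\qquad\gamma_t(0)=\mu_1^0.
  \end{equation}
  Put $z(\cdot,t)=u(\cdot+\mu_\star t+\varphi_\infty,t)$. Then \eqref{equ:decay1} implies
  \begin{equation}\label{equ:z}
    \|z(\cdot,t)-v_\star\|_{H^2}+\|z_t(\cdot,t)\|_{H^1}\le C\varepsilon e^{-\eta t}.
  \end{equation}
  With $\gamma(t)=\mu_\star t+\varphi_\infty+\theta(t)$, the first equation in \eqref{equ:scalar} becomes $h(\theta(t),t)=0$, where
  \[
    h(\theta,t)=\psi\bigl(z(\cdot+\theta,t)-\hat v\bigr).
  \]
  This function is $C^2$, because $z\in v_\star+\CH$ and $\psi$ is bounded on $L^2$. Let $q=\psi(v_\star')\ne0$. From \eqref{equ:z} and $\psi(v_\star-\hat v)=0$ we get
  \[
    |h(0,t)|+|h_t(\theta,t)|\le C\varepsilon e^{-\eta t},\qquad|h_\theta(\theta,t)-q|\le C(|\theta|+\varepsilon).
  \]
  Choose first $\theta_0>0$ and then $\rho$ so small that, for all $|\theta|\le\theta_0$ and $t\ge0$,
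  \[
    h_\theta(\theta,t)/q\ge\tfrac12,\qquad|h(0,t)|<\tfrac12|q|\theta_0,\qquad|\varphi_\infty|<\theta_0.
  \]
  Then $h(\cdot,t)$ has exactly one zero $\theta(t)$ in $[-\theta_0,\theta_0]$, and $|\theta(t)|\le2|h(0,t)|/|q|<\theta_0$. By the implicit function theorem, $\theta$ is $C^2$ with $\theta_t=-h_t/h_\theta$. Thus
  \begin{equation}\label{equ:theta}
    |\theta(t)|+|\theta_t(t)|\le C\varepsilon e^{-\eta t}.
  \end{equation}

  The first condition in \eqref{equ:consistent} says $h(-\varphi_\infty,0)=0$. Hence $\theta(0)=-\varphi_\infty$, that is, $\gamma(0)=0$. Differentiating the first equation in \eqref{equ:scalar} at $t=0$ gives $\psi(v_0+\gamma_t(0)u_0')=0$. Since $\psi(u_0')=h_\theta(-\varphi_\infty,0)\ne0$, the second condition in \eqref{equ:consistent} yields $\gamma_t(0)=\mu_1^0$. So $\gamma$ solves \eqref{equ:scalar}. It is the only solution, because a continuous curve of zeros of $h$ that starts at $-\varphi_\infty$ cannot reach $\pm\theta_0$, where $h\ne0$.

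  Finally, $v(\cdot,t)=z(\cdot+\theta(t),t)$ and $\mu_1-\mu_\star=\theta_t$. Therefore
  \[
    \|v-v_\star\|_{H^2}\le\|z-v_\star\|_{H^2}+|\theta|\,\|v_\star'\|_{H^2},\qquad
    \|v_t\|_{H^1}\le\|z_t\|_{H^1}+|\theta_t|\,\|z'\|_{H^1},
  \]
  and \eqref{equ:decay2} follows from \eqref{equ:z} and \eqref{equ:theta}.
\end{proof}

\end{document}
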